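\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\DeclareMathOperator{\DT}{DT}
\DeclareMathOperator{\emst}{emst}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\bb}{box}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{cor}[theorem]{Corollary}

\title{Caps and Tours: A Short Proof of the Equivalence of\\
Quadtrees and Delaunay Triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
L\"offler and Mulzer proved that a compressed quadtree and the Delaunay
triangulation of a planar point set can be computed from each other in
deterministic linear time on a pointer machine. We give a short proof of both
directions. To obtain the triangulation, we use the quadtree only to find many
disjoint sets of $k$ nearest neighbors, for a constant $k$. An $\eps$-net in
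each set and Euler's formula then identify a constant fraction of the points
that can be set aside and inserted at the end in linear time. This needs
neither constrained Delaunay triangulations nor polygon triangulation. To
obtain the quadtree, we cut a tour around the minimum spanning tree into nested
intervals, which guide the usual top-down subdivision. This needs neither
cluster trees nor the balancing and shifting of quadtrees.
\end{abstract}

\section{Introduction}

A quadtree records approximately which points of a planar set are close to each
other. The Delaunay triangulation $\DT(P)$ records exact neighborhood
relations. Each takes $\Theta(n\log n)$ time to build from scratch, but either
one makes the other cheap.

\begin{theorem}[L\"offler and Mulzer~\cite{LM}]\label{thm:main}
Let $P$ be a set of $n$ points in the plane. The following tasks can be done in
deterministic $O(n)$ time on a pointer machine without the floor function:
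\begin{enumerate}
\item[(a)] given a compressed quadtree for $P$, compute $\DT(P)$;
\item[(b)] given $\DT(P)$, compute a compressed quadtree for $P$.
\end{enumerate}
\end{theorem}

Earlier, Buchin and Mulzer~\cite{BM} had obtained (a) with randomization, and
Krznaric and Levcopoulos~\cite{KL98} had obtained a form of (b) in a stronger
model.

The proof of (a) in~\cite{LM} solves a family of bichromatic closest pair
problems to find a supergraph of the Euclidean minimum spanning tree
$\emst(P)$. It converts the quadtree into a \emph{$c$-cluster quadtree} and
extracts $\emst(P)$ by a variant of Bor\r{u}vka's algorithm. It then calls the
constrained Delaunay algorithm of Chin and Wang~\cite{CW}, which rests on
linear-time polygon triangulation~\cite{Ch}. The proof of (b) adapts the
algorithms of~\cite{KL95,KL98} and converts their output by an intricate
procedure for shifting quadtrees. Dallant and Iacono~\cite{DI} have recently
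given a simpler polygon triangulation algorithm, but we know of no
simplification of the other steps.

Our proof uses none of these steps. Beyond textbook geometry, the only
algorithm it imports is the classical one for minimum spanning trees of planar
graphs~\cite{CT}.

For (a), we lift the points to a paraboloid and find $N=\Omega(n)$ disjoint
\emph{caps} of constant size, each with its own color. We choose a small net in
every cap and compute the convex hull of the nets recursively. By planarity, at
most $2N$ facets of this hull have three colors, and by the net property these
facets spoil only part of the points in the caps. The unspoiled points are so
evenly spread over the facets that they can be inserted last, in any order. We
recurse on the rest.

For (b), we subdivide a bounding square from the top down. A square of side $s$
keeps track of its points through pieces of length at most $s$ of a tour around
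$\emst(P)$. On average, a square meets $O(1)$ such pieces.

\subsection{Sources of the Ideas}

The closest predecessor of our proof of (a) is the randomized reduction from
Delaunay triangulations to nearest-neighbor graphs by Buchin and
Mulzer~\cite{BM}. The shape of the recursion comes from the algorithm of
Aggarwal, Guibas, Saxe and Shor for convex polygons~\cite{AGSS}: there are two
calls of total size at most $(1-\Omega(1))n$, and the first reveals points that
are cheap to insert. Nets are due to Haussler and Welzl~\cite{HW}, and the
count in Lemma~\ref{lem:insert} is due to Clarkson and Shor~\cite{CS}.
Lemma~\ref{lem:knn} is the algorithm of Callahan and Kosaraju~\cite{CK}, which
we reprove for our trees. A packing property similar to ours is isolated
in~\cite{BCHR}.

For (b), starting from $\emst(P)$ and using the scarcity of its long edges goes
back to Krznaric and Levcopoulos~\cite{KL95}. Our intervals come from
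complete-linkage clustering by nearest-neighbor chains~\cite{Mu}, and one count
uses Gonzalez's farthest-first order~\cite{Go}. To our knowledge, the argument
with colored caps and the use of the tour are new.

\subsection{Organization of this paper}

Sections~\ref{sec:prelim} and~\ref{sec:qt} collect standard tools.
Section~\ref{sec:a} proves (a), and Section~\ref{sec:b} proves (b). L\"offler
and Mulzer also state both directions for $c$-cluster quadtrees. We derive
these variants in Section~\ref{sec:cluster}, which is not needed for
Theorem~\ref{thm:main}. Section~\ref{sec:app} gives an application.

\section{Preliminaries}\label{sec:prelim}

The model is that of~\cite{LM}. Records hold a bounded number of pointers and
real numbers. Arithmetic, square roots and comparisons take constant time, and
there is no floor function and no random access.

\subsection{Delaunay Triangulations and Convex Hulls}

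Lift each point $(x,y)$ to $(x,y,x^2+y^2)$. We use the same name for a point
and its lift. Distances refer to the plane, and hulls and halfspaces refer to
$\mathbb{R}^3$. The lifted points are in convex position, open disks correspond
to open lower halfspaces, and $\DT(P)$ is the projection of the lower facets of
$\conv(P)$.

We assume that no four lifted points are coplanar. This can be arranged by
perturbing the lifted points symbolically~\cite{EM}, which preserves convex
position and strict separation by planes. The facets whose unperturbed outer
normals point downward then still project to a Delaunay triangulation.

A \emph{cap} of a point set is its intersection with an open halfspace. A point
\emph{sees} a facet if it lies strictly beyond the plane of the facet.

\begin{observation}\label{obs:hull}
Let $Y\subseteq P$ have at least four points.
\begin{enumerate}
\item[(i)] A nonempty cap of $Y$ induces a connected subgraph of the edge graph
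of $\conv(Y)$.
\item[(ii)] Let $r\in P\setminus Y$. Under central projection from $r$ onto a
plane separating $r$ from $Y$, the facets of $\conv(Y)$ that $r$ sees
triangulate a convex polygon. All their vertices are corners of this polygon.
\item[(iii)] If an open halfspace $H$ contains $r\in P\setminus Y$ and meets
$Y$, then $r$ sees a facet of $\conv(Y)$ with a vertex in $H$.
\end{enumerate}
\end{observation}

\begin{proof}
(i) From every vertex, a path that increases a given linear function leads to
the face maximizing that function. (ii) The visible facets project bijectively
onto the image of $\conv(Y)$. If one of their vertices projected into the
interior, it would lie between $r$ and an interior point of $\conv(Y)$,
contrary to convex position. (iii) By (i), $r$ has a neighbor in $H$ on
$\conv(Y\cup\{r\})$, and the neighbors of $r$ are the corners of the polygon.
\end{proof}

We divide the directions in the plane into $13$ \emph{cones} of angle
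$2\pi/13<1/2$. If the vectors $x$ and $y$ lie in one cone and $|y|\le|x|$, then
shortening $x$ to length $|y|$ and rotating it onto $y$ shows that
\begin{equation}\label{eq:cone}
|x-y|\le |x|-|y|/2 .
\end{equation}

\subsection{Compressed Quadtrees}

Squares are axis-parallel and half-open, and $|Q|$ denotes the side length of
$Q$. Fix any constant $a\ge2$. In a \emph{tree of squares}, every inner node $Q$
is either \emph{split} into its four quadrants, or \emph{compressed}, with a
single child $Q'\subseteq Q$ of side at most $|Q|/a$. As in~\cite{LM}, $Q'$ need
not be aligned with $Q$. Such a tree is a \emph{compressed quadtree} for $P$ if
it has $O(n)$ nodes, every point of $P$ lies in a leaf, and every leaf contains
at most one point, which it stores. A quadtree without compressed nodes is
\emph{regular}.

\section{More on Quadtrees}\label{sec:qt}

\subsection{Counting Squares}

\begin{observation}\label{obs:pack}
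Let $D$ be a disk of radius $O(s)$. In a tree of squares, only $O(1)$ squares
that meet $D$
\begin{enumerate}
\item[(i)] have side $\Theta(s)$; or
\item[(ii)] have side at least $s$, but no child of side at least $s$.
\end{enumerate}
In a quadtree, the points in $D$ are therefore covered by $O(1)$ squares, each
of which is a leaf or has side less than $s$.
\end{observation}

\begin{proof}
The children of a node all have the same side, at most half that of the node.
So the squares in (ii) are pairwise disjoint, and so are the squares with sides
in any range $[t,2t)$. The disk meets only $O(1)$ disjoint squares of side
$\Omega(s)$. For the last statement, take the root if its side is less than
$s$. Otherwise take the leaves among the squares in (ii) and the children of
the others.
\end{proof}

Fix a constant $\lambda$. A square $Q$ is \emph{busy} if two points of $P$ lie
within distance $\lambda|Q|$ of $Q$ and at least $|Q|/\lambda$ apart.

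\begin{lem}\label{lem:busy}
A tree of squares has $O(n)$ busy squares.
\end{lem}

\begin{proof}
Order $P$ as $p_1,\dots,p_n$ so that each $p_h$ is farthest from
$\{p_1,\dots,p_{h-1}\}$, and let $\rho_h$ be this distance. Suppose that $p$
and $q$ make $Q$ busy, and let $d=|pq|=\Theta(|Q|)$. Take the shortest prefix
that comes closer than $d/3$ to every point of $P$. Its points $p_h$ with $h>1$
have $\rho_h\ge d/3$. The prefix points nearest to $p$ and to $q$ are distinct
and less than $2d$ apart, so the later one, $p_h$, has $d/3\le\rho_h<2d$. Thus
$Q$ has side $\Theta(\rho_h)$ and distance $O(\rho_h)$ from $p_h$. By
Observation~\ref{obs:pack}(i), each $p_h$ accounts for $O(1)$ squares.
\end{proof}

\subsection{Hierarchies and Nearest Neighbors}

A \emph{hierarchy} for $X\subseteq P$ is a rooted tree whose leaves are the
points of $X$ and whose inner nodes have two to four children. Let $X_v$ be the
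set of points below a node $v$. The \emph{size} $\delta(v)$ is the diameter of
the bounding box of $X_v$. The hierarchy is \emph{packed} if, for a constant
$\gamma$ and all $s>0$, the points of $X$ in any disk of radius $s$ are covered
by at most $\gamma$ sets $X_v$ with $\delta(v)\le s$.

Deleting the empty nodes of a compressed quadtree and suppressing the nodes
with one child gives a hierarchy. It is packed by Observation~\ref{obs:pack},
applied with $s/2$. The same cleanup restricts a hierarchy for $X$ to any
subset in $O(|X|)$ time. Sizes can only decrease, so \emph{the restriction is
packed with the same $\gamma$}.

Fix a constant $k$. For $p\in X$, let $K(p)$ consist of the $k$ points of $X$
closest to $p$, including $p$. We break ties lexicographically, which has the
effect of moving the center slightly. Hence a circle strictly separates $K(p)$
from the rest of $X$, and $K(p)$ is a cap.

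\begin{lem}[after Callahan and Kosaraju]\label{lem:knn}
Given a packed hierarchy for a set $X$ of $n>k$ points, all sets $K(p)$ can be
found in $O(n)$ time. Each point lies in at most $13k+1$ of them.
\end{lem}

\begin{proof}
Call $u$ and $v$ \emph{separated} if their bounding boxes are more than
$2\max\{\delta(u),\delta(v)\}$ apart. Start the following recursion on every
pair of siblings. If the two nodes are separated, report them. Otherwise
\emph{expand} the one of larger size: recurse on each of its children, paired
with the other node. The calls that contain a given pair of points form a
chain, which ends in a reported pair. By induction, in every call the parent of
either node is at least as large as the other node.

Fix $u$ with $s=\delta(u)>0$, and consider its partners $v$ in the calls that
expand $u$. A chain expands $u$ at most once, so the sets $X_v$ are disjoint.
They lie in a disk of radius $4s$, so they are covered by $O(1)$ nodes of size
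at most $s/2$. The parent of $v$ has size at least $s$, so a covering node that
meets $X_v$ lies inside $X_v$. Hence $u$ has $O(1)$ partners, and there are
$O(n)$ calls.

Suppose that $\{u,v\}$ is reported, $p\in X_u$, and $K(p)$ meets $X_v$. Then
$X_u\subseteq K(p)$. So, for each reported pair and in both directions, we make
the points of $X_u$ \emph{clients} of $v$ if $|X_u|\le k$. Now traverse the
hierarchy from the top. At a node $v$, add the clients kept by its parent. All
clients are more than $2\delta(v)$ away from $X_v$. Pick $z\in X_v$, and in
each of the $13$ cones at $z$ keep only the $k$ clients closest to $z$. If $p$
is dropped, then by~\eqref{eq:cone} each of the $k$ clients $p'$ kept in its
cone satisfies
\[
|pp'|\le|pz|-|p'z|/2<|pz|-\delta(v)\le|pq|\qquad\text{for all }q\in X_v,
\]
so $K(p)$ misses $X_v$. In the end, each leaf $q$ keeps at most $13k$ clients,
including every $p\ne q$ with $q\in K(p)$. Each $p$ selects $K(p)\setminus\{p\}$
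from the leaves that kept it. The total time is $O(n)$.
\end{proof}

\section{From a Quadtree to the Delaunay Triangulation}\label{sec:a}

We compute $\conv(X)$ for a set $X\subseteq P$ with a packed hierarchy. In this
section $n=|X|$ and $k=3000$. If $n\le k$, we use brute force. Otherwise we
take the following steps, passing the restricted hierarchy to each recursive
call.
\begin{enumerate}
\item Find disjoint caps $K_1,\dots,K_N$ and a net $B_i\subseteq K_i$ in each.
Let $B=\bigcup_i B_i$.
\item Compute $\conv(B)$ recursively, and use it to find the set $G$ of
\emph{good} points.
\item Compute $\conv(X\setminus G)$ recursively, and insert the points of $G$
one by one.
\end{enumerate}

\subsection{Step 1: Finding the Caps and Nets}

\begin{lem}\label{lem:caps}
In $O(n)$ time we can find $N\ge n/(14k^2)$ disjoint caps $K_i$ of $X$ with $k$
points each, and subsets $B_i\subseteq K_i$ with $k/10$ points each, such that
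an open halfspace that misses $B_i$ contains at most $k/10$ points of $K_i$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:knn}, each set $K(p)$ meets $K(q)$ for at most
$k(13k+1)\le14k^2$ points $q$. So a greedily chosen maximal disjoint family of
these sets is large enough.

A cap of $K_i$ is described by a plane through three points of $K_i$, a side of
that plane, and a subset of the three points. So we can list all caps of $K_i$
in constant time, and there are fewer than $3k^3$. We must hit those with more
than $k/10$ points. By averaging, some point of $K_i$ lies in at least a tenth
of those not yet hit, and we add it to $B_i$. After $k/10$ rounds, at most
$3k^3(9/10)^{k/10}<1$ of them remain.
\end{proof}

\subsection{Step 2: Finding the Good Points}

Give the points of $K_i$ the \emph{color} $i$. A facet of $\conv(B)$ is
\emph{tricolored} if its vertices have three different colors. A point of
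$K_i\setminus B_i$ is \emph{bad} if it sees a tricolored facet that has a vertex
of color $i$. Otherwise it is \emph{good}. Points in $B$ or outside all caps are
neither. We find the set $G$ of good points in $O(n)$ time by testing each
tricolored facet against the $3k$ points of its colors.

The next two lemmas are the core of the proof. They show that the good points
outnumber $B$, and that they are evenly spread.

\begin{lem}\label{lem:many}
$|G|\ge 3kN/10$.
\end{lem}

\begin{proof}
Let $F$ be the number of tricolored facets. Put a new node into each of them
and join it to the three vertices. Each $B_i$ is a cap of $B$, so it is
connected by Observation~\ref{obs:hull}(i). Contract each $B_i$ to one node and
delete the remaining hull edges. This leaves a simple bipartite planar graph
with $N+F$ nodes and $3F$ edges. Hence $3F\le2(N+F)$, that is, $F\le2N$.

By Lemma~\ref{lem:caps}, a facet is seen by at most $k/10$ points of any one
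color. So at most $3F\cdot k/10\le6kN/10$ points are bad, and
$|G|\ge kN-kN/10-6kN/10$.
\end{proof}

\begin{lem}\label{lem:spread}
There is a constant $M$ such that every open halfspace that misses $B$ contains
at most $M$ good points.
\end{lem}

\begin{proof}
Let $r$ be a good point of color $i$ that sees a facet $\tau$ of $\conv(B)$. We
claim that
\begin{quote}
either $i$ is a color of $\tau$, or some facet has colors $(j,j,i)$, where $j$
is a color of $\tau$.
\end{quote}
Suppose that $i$ is not a color of $\tau$. Consider the triangulated convex
polygon that $r$ sees. By Observation~\ref{obs:hull}(iii), it has a corner of
color $i$. Follow a shortest path in the dual tree from $\tau$ to a triangle
with such a corner. The last step crosses a diagonal $xy$ into a triangle
$xyv$, where $v$ has color $i$, and $x$ and $y$ do not. Since $r$ is good, $x$
and $y$ have the same color $j$.

Let $z\notin\{x,y\}$ be a vertex of $\tau$. The corners $z$ and $v$ lie on
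opposite sides of the diagonal, so $zv$ crosses $xy$ in the projection. The
edge $xy$ is visible, so the ray from $r$ through the crossing meets $xy$ no
later than $zv$. Thus a point of $xy$ lies in the triangle $rzv$. The halfspace
that defines $K_j$ contains the segment $xy$, so it contains one of $r$, $z$
and $v$. Both $r$ and $v$ belong to $K_i$, which is disjoint from $K_j$. Hence
$z$ has color $j$, and the claim follows.

Each color $j$ spans fewer than $k^2/2$ edges, and each edge lies on two
facets. So for a given $\tau$, the claim leaves at most $3+3k^2$ choices for
$i$, and at most $k(3+3k^2)$ good points see $\tau$.

Finally, let $H=\{p:\langle w,p\rangle>h\}$ miss $B$, and let $b\in B$ maximize
$\langle w,b\rangle$. By Carath\'eodory's theorem, $w$ is a nonnegative
combination of the outer normals of at most three facets at $b$. Every $p\in H$
has $\langle w,p-b\rangle>0$, so it sees one of them. We can take
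$M=3k(3+3k^2)$.
\end{proof}

\subsection{Step 3: Inserting the Good Points}

\begin{lem}\label{lem:insert}
Given $\conv(X\setminus G)$, we can compute $\conv(X)$ in $O(n)$ time.
\end{lem}

\begin{proof}
Insert the good points in any order. The current point set always contains
$B$. To insert $r\in K_i$, scan the facets around those points of $K_i$ that are
already present. By Observation~\ref{obs:hull}(iii), $r$ sees one of them.
From there, find all visible facets by a graph search and replace them by the
cone from $r$. A facet is created and destroyed at most once, and it is scanned
at most $k$ times from each of its vertices. So it suffices to show that $O(n)$
facets ever appear.

The open halfspace beyond such a facet misses $X\setminus G\supseteq B$. By
Lemma~\ref{lem:spread}, it contains at most $M$ points of $X$. For the analysis
only, sample each point of $X$ independently with probability $1/2$. Each of
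our facets is a facet of the hull of the sample with probability at least
$2^{-M-3}$, and that hull has at most $2n$ facets. So at most $2^{M+4}n$ facets
appear.
\end{proof}

\subsection{Finishing Up}

\begin{theorem}\label{thm:a}
Given a packed hierarchy for $P$, we can compute $\DT(P)$ in $O(|P|)$ time.
\end{theorem}

\begin{proof}
A call on $n$ points takes $O(n)$ time outside its two recursive calls. By
Lemmas~\ref{lem:caps} and~\ref{lem:many}, these have total size
\[
|B|+|X\setminus G|\le\frac{kN}{10}+n-\frac{3kN}{10}
\le\Bigl(1-\frac1{70k}\Bigr)n .
\]
So the work decreases geometrically from one level of the recursion to the
next. We read off $\DT(P)$ from $\conv(P)$.
\end{proof}

A compressed quadtree yields a packed hierarchy in linear time, so
Theorem~\ref{thm:main}(a) follows.

\section{From the Delaunay Triangulation to a Quadtree}\label{sec:b}

Call a spanning tree of $P$ \emph{sparse} if, for all $s>0$, a disk of radius
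$s$ contains an endpoint of only $O(1)$ edges of length at least $s$. By
covering, the same then holds for radius $O(s)$ and length $\Omega(s)$. We
prove the following.

\begin{theorem}\label{thm:b}
Given a sparse spanning tree of $P$, we can compute a compressed quadtree for
$P$ in $O(n)$ time.
\end{theorem}

\subsection{Preprocessing}

A minimum spanning tree of a planar graph can be found in linear time on a
pointer machine~\cite{CT}. Applied to $\DT(P)$, this gives $\emst(P)$. So
Theorem~\ref{thm:main}(b) follows from Theorem~\ref{thm:b} and the next, well-known
lemma.

\begin{lem}\label{lem:sparse}
The tree $\emst(P)$ is sparse.
\end{lem}

\begin{proof}
Cover the disk by $O(1)$ sets of diameter $s/4$. Suppose that two edges $pq$
and $p'q'$ with $|pq|\ge|p'q'|\ge s$ start in the same set and point into the
same cone. Then $|pp'|<|pq|$, and \eqref{eq:cone} gives
$|qq'|\le s/4+|pq|-s/2<|pq|$. Deleting $pq$ leaves $p'q'$ in one of the two
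components, so $pp'$ or $qq'$ reconnects them more cheaply. This is a
contradiction.
\end{proof}

Walk around the given tree, traversing each edge twice. This \emph{tour} is a
sequence of $2n-1$ visits to points. An \emph{interval} $I$ is a run of
consecutive visits. Its length $\ell(I)$ is the distance walked from its first
visit to its last, which we obtain from prefix sums. Its bounding box $\bb(I)$
has sides at most $\ell(I)$.

We build a binary tree of intervals, starting from the single visits. The
\emph{cost} of the gap between two adjacent intervals is the length of their
union. We repeatedly merge across a gap that costs no more than its neighboring
gaps, and store the box of the result. To find these gaps, keep a cursor up to
which the costs strictly decrease. Advance it while the next gap is cheaper.
Then merge at the cursor and move back two gaps, or to the first gap. This
takes $O(n)$ time in total.

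The \emph{$s$-pieces} are the maximal intervals of this binary tree that have
length at most $s$. They partition the tour.

\begin{lem}\label{lem:pieces}
Consecutive $s$-pieces $I$ and $J$ satisfy $\ell(I\cup J)>s$.
\end{lem}

\begin{proof}
Suppose that $I$ is merged into its parent no later than $J$ is. At that time,
the neighbor of $I$ on the side of $J$ is some $J'\subseteq J$. The parent of
$I$ has length more than $s$, and by the merging rule its length is at most
$\ell(I\cup J')\le\ell(I\cup J)$.
\end{proof}

\subsection{Building the Tree}

For a square $Q$, let $L(Q)$ be the list of $|Q|$-pieces whose boxes meet $Q$.
These pieces include all points in $Q$, and they lie within distance $2|Q|$ of
$Q$. The root is a square that contains $P$ and whose side is twice the longer
side of the bounding box of $P$. We process a square $Q$ as follows.
\begin{enumerate}
\item Compute $L(Q)$ from the list of the parent, or from the whole tour if $Q$
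is the root. Discard an interval if its box misses $Q$. Otherwise, if it is
longer than $|Q|$, \emph{replace} it by its two children and treat them in the
same way.
\item Let $\beta$ be the bounding box of the pieces in $L(Q)$, and let $w$ be
its longer side. If $L(Q)$ is empty or $w=0$, make $Q$ a leaf. In the latter
case $\beta$ is the only point of $P$ in $Q$.
\item Otherwise, if $2w\le|Q|/a$, compress $Q$. Its child is a square of side
$2w$ that lies in $Q$ and contains $\beta\cap Q$.
\item Otherwise, split $Q$.
\end{enumerate}
A box may meet a square even though none of its points does. So, in a final
bottom-up pass, we turn every square with at most one point into a leaf. The
next two lemmas refer to the tree before this pass.

\begin{lem}\label{lem:size}
The algorithm creates $O(n)$ squares.
\end{lem}

\begin{proof}
The box $\beta$ contains two points of $P$ at distance at least $w$. If $Q$ is
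split, then $w>|Q|/(2a)$, so $Q$ is busy for $\lambda=2a$. If $Q$ is
compressed, then its child has side $2w$ and meets $\beta$, so the child is
busy. Every other square is the root or a child of a split square. Now apply
Lemma~\ref{lem:busy}, which also shows that the process ends.
\end{proof}

\begin{lem}\label{lem:lists}
There are $O(n)$ replacements, and $\sum_Q|L(Q)|=O(n)$.
\end{lem}

\begin{proof}
Suppose that $I$ is replaced at a child of $Q$. Then $Q$ meets $\bb(I)$ and has
side at least $\ell(I)$, while its children have side less than $\ell(I)$. By
Observation~\ref{obs:pack}(ii), this happens $O(1)$ times for each $I$.

Now let $s=|Q|$, and let $I\in L(Q)$ be any piece except the last of the tour.
Let $J$ be the next $s$-piece and $e$ the edge between them. By
Lemma~\ref{lem:pieces}, one of $I$, $e$ and $J$ is longer than $s/3$. If $e$
is, charge $I$ to $Q$. Since $e$ starts within distance $2s$ of $Q$ and the
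tree is sparse, $Q$ receives $O(1)$ charges. Otherwise, one of $I$ and $J$ has
length in $(s/3,s]$ and lies within distance $O(s)$ of $Q$, and we charge that
interval. By Observation~\ref{obs:pack}(i), each interval receives $O(1)$
charges overall. There are $O(n)$ squares and $O(n)$ intervals.
\end{proof}

\subsection{Putting Everything Together}

\begin{proof}[Proof of Theorem~\ref{thm:b}]
Every point ends up alone in a leaf, and the tree has linear size by
Lemma~\ref{lem:size}. The time for a square is proportional to one plus the
length of its parent's list plus the number of its replacements. By
Lemma~\ref{lem:lists}, the total is $O(n)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{$c$-Cluster Quadtrees}\label{sec:cluster}

Fix a constant $c\ge3$, and let $\Delta(U)$ be the diameter of a smallest
closed square containing $U$. A nonempty set $U\subseteq P$ is a \emph{cluster}
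if $U=P$ or its distance from $P\setminus U$ is at least $c\,\Delta(U)$. The
clusters form a tree under inclusion. For each inner node $U$, choose a
representative point in every child, and let $T_U$ be a balanced regular
quadtree of the representatives. (Balanced means that the sides of adjacent
leaves differ by a factor of at most two.) Attaching each $T_U$ to the leaf that
holds the representative of $U$ gives a \emph{$c$-cluster quadtree}, which has
$O(n)$ nodes~\cite{LM}.

\begin{theorem}\label{thm:ca}
Given a $c$-cluster quadtree for $P$, we can compute $\DT(P)$ in $O(n)$ time.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:a}, it suffices to show that the resulting hierarchy is
packed. Let $D$ be a disk of radius $s$ with at least two points, and let $U$
be the lowest node of the cluster tree that contains $P\cap D$. A child $V$ of
$U$ that meets $D$ has $\Delta(V)\le2s/c\le s$, because $D$ also contains a
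point outside $V$. By Observation~\ref{obs:pack}, the representatives of these
children are covered by $O(1)$ squares of $T_U$, each a leaf or of side less
than $s/4$. If such a square holds one representative, it stands for one of
these children and has size at most $s$. If it holds several, then each of
their clusters has $\Delta\le s/(2c)$, so its size is at most
$\sqrt2(s/4+s/c)<s$.
\end{proof}

This proof uses only that the nodes are clusters, so it also covers the relaxed
$(c_1,c_2)$-cluster quadtrees of~\cite{LM}. For the converse we use one further
result, as~\cite{LM} does: \emph{given $\DT(P)$, the tree of clusters can be
computed in $O(n)$ time on a pointer machine}~\cite[Theorem~7]{KL95}.

\begin{theorem}\label{thm:cb}
Given $\DT(P)$, we can compute a $c$-cluster quadtree for $P$ in $O(n)$ time.
\end{theorem}

\begin{proof}
Every cluster $V$ is connected in $\emst(P)$. An edge with an endpoint in $V$
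leaves $V$ exactly if it is longer than $\Delta(V)$, and by
Lemma~\ref{lem:sparse} there are $O(1)$ such edges. By climbing the cluster
tree from both ends of each edge, we therefore find the two sibling clusters
that it joins, in $O(n)$ total time. For an inner node $U$ with $m$ children,
these edges define a spanning tree on the $m$ representatives.

This tree is sparse. Its degree is bounded, which settles disks with one
representative. If a disk of radius $s$ holds several representatives, then
their clusters have $\Delta\le2s/c\le s$. So an incident edge of length at
least $s$ comes from an edge of $\emst(P)$ that starts within distance $s$ of
the disk and has length at least $s/(1+2/c)$. There are $O(1)$ of those.

Run the algorithm of Section~\ref{sec:b} on this tree, but always split instead
of compressing. The analysis gives $O(m)$ time and size, provided that every
split square $Q$ is still busy for a suitable $\lambda$. Let $s=|Q|$ and
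$\eps=1/(6c)$. There are distinct representatives $p$ and $q$ within distance
$2s$ of $Q$, so $|pq|<6s$. We are done if some representative has distance in
$[\eps s,6s]$ from $p$.

Otherwise, let $W$ be the union of the children whose representatives are
within $\eps s$ of $p$. There are at least two, so each has $\Delta\le\eps s$.
Thus $W$ lies within $2\eps s$ of $p$, and $\Delta(W)<s/c$. Any other child has
its representative at some distance $\rho>6s$ from $p$, and all its points at
distance at least $\rho-\rho/c>4s$. Points outside $U$ are at least
$c\,\Delta(U)\ge c\,\Delta(W)$ away from $W$. So $W$ is a cluster, which forces
$W=U$. But then the root square has side at most $4\eps s<s$, a contradiction.

Finally, standard balancing~\cite[Chapter~14]{BCKO} adds $O(m)$ squares. It
takes $O(m)$ time if we maintain links between adjacent squares of equal size.
Summing over all $U$ gives $O(n)$.
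\end{proof}

\section{Applications}\label{sec:app}

Packed hierarchies pass to subsets. So the deterministic version, due
to~\cite{LM}, of the splitting theorem of Chazelle et al.~\cite{CDH} is
immediate.

\begin{cor}
Given $\DT(P)$ and $S\subseteq P$, we can compute $\DT(S)$ in deterministic
$O(|P|)$ time on a pointer machine.
\end{cor}

\begin{proof}
Compute a quadtree for $P$, restrict its hierarchy to $S$, and apply
Theorem~\ref{thm:a}.
\end{proof}

\section{Conclusions}

L\"offler and Mulzer asked whether their algorithms could be simplified, and
whether $\eps$-nets could give alternative deterministic algorithms. For their
main theorem, the answer to both questions is yes. Our constants are very
large, and we make no claim of practicality. Section~\ref{sec:a} uses the
quadtree and the paraboloid only to find disjoint caps. It would be interesting
to know for which other point sets in convex position in $\mathbb{R}^3$ such
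caps can be found in linear time.

\end{document}
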